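\documentclass[aps,prd,twocolumn,10pt,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Subtracting compact binary foregrounds without a merger-rate model using time-resolved shot noise in third-generation detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subthreshold binary neutron stars will limit the search for a cosmological gravitational-wave background with third-generation detectors. Their foreground can be inferred from detected events, but binaries too distant to be detected then have to be modeled. A recent proposal to measure the foreground directly, from the angular power spectrum of its shot noise, reduced the error by a fraction of at most $10^{-5}$. In this paper, we show that the missing information lies in the time dependence of the shot noise. We construct a fourth-order statistic that is blind to stationary Gaussian backgrounds and weight it in redshifted chirp mass so that it measures energy density. Given the mass distribution and perfect subtraction of loud signals, the resulting estimator is unbiased for any merger-rate history up to $z=10$, apart from a small band-limit correction. This holds for overlapping signals and beyond the detection horizon. With an analytic noise model for 40 km and 20 km Cosmic Explorers, the one-year error on the foreground is $4\times10^{-13}$ instead of $1.3\times10^{-11}$, an improvement fraction of $0.97$. With two 40 km detectors and masses uniform in $1$--$2\,M_\odot$, the error on a cosmological background of any spectral shape is at most about $1.4$ times the foreground-free error, or about $1.7$ times with an allowance for source fluctuations.
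\end{abstract}

\maketitle

\section{Introduction}

Ground-based detectors now record gravitational waves (GWs) from compact-binary coalescences (CBCs) routinely \cite{GW150914,GWTC3}. In Cosmic Explorer (CE) \cite{CE} and Einstein Telescope (ET) \cite{ET}, these signals will add up to a foreground far above the sensitivity to a stochastic GW background (GWB). A cosmological GWB can be reached only after this foreground is removed \cite{Regimbau,Sachdev}. Two things remain after the detected signals are subtracted: (1) fitting residuals and (2) unresolved binaries.

(1) The residuals can be large \cite{Zhou}, but they are reduced by projection \cite{CutlerHarms}, by subtracting their expected power \cite{PanYang}, or by notching \cite{Notch}. We do not treat them here.

(2) The unresolved foreground comes mostly from binary neutron stars (BNS). Li, Yu, and Pan \cite{Li} inferred it from detected events by using the isotropy of orbital orientations. Zhong {\it et al.}~\cite{Zhong} fitted a parametric merger rate jointly with the cosmological GWB, with a known mass distribution, and obtained an error $1.9$ times the foreground-free one. Both methods need the detected events to represent the whole population. As noted in Ref.~\cite{Zhong}, an unmodeled population at high redshift would bias the result.

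The unresolved binaries can also be observed directly through their non-Gaussianity. The Bayesian search of Refs.~\cite{SmithThrane,Biscoveanu} has been demonstrated for CE with nonoverlapping black-hole binaries from a known population \cite{Clarke}. Seto \cite{Seto} proposed fourth-order correlations to tell a foreground from a Gaussian GWB, Dey {\it et al.}~\cite{Dey} correlated spectrograms, and Ciprini {\it et al.}~\cite{Ciprini} constructed an optimal trispectrum estimator. Boybeyi {\it et al.}~\cite{Boybeyi} derived a hierarchy of higher-order statistics from the exact Poisson likelihood. Kuwahara, Nishizawa, and Valbusa Dall'Armi \cite{KNV} proposed to calibrate the BNS foreground with the angular power spectrum $C_l$ of its shot noise \cite{Jenkins}. For a fixed population, they found that the error $\delta\Omega^{(\rm a)}_{\rm GW}=1.326\times10^{-11}$ decreases by a fraction of at most $\sim10^{-5}$. A hundredfold gain in the sensitivity to $C_l$ raised this fraction only to $0.175$.

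In this paper, we make the shot-noise method effective at design sensitivity and free it from the merger-rate model. First, we keep the fluctuations on the time scale of single chirps, which $C_l$ averages away. Second, we convert the fourth power of the source amplitude, which shot noise measures, into the second power, which gives the energy density. The conversion uses the redshifted chirp mass as a distance indicator, an idea from standard-siren cosmology \cite{Sirens}. We show that a single explicit weight makes it exact on average at all the required redshifts at once.

We describe the population and its shot noise in Sec.~\ref{sec:pop}. The estimator, its bias, and its variance are derived in Sec.~\ref{sec:est}. We evaluate the error analytically in Sec.~\ref{sec:results}, and compare it with other methods and discuss our assumptions in Sec.~\ref{sec:disc}. We set $G=c=1$.

\section{Astrophysical population and signal model}
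\label{sec:pop}

\subsection{Redshift and mass distributions}

The mergers in the observation time $T$ form a Poisson process with mean measure $\diff N$. Their times and phases are uniform, and their directions and orientations are isotropic. The redshift distribution is \emph{arbitrary} on $0<z\le z_{\rm max}=10$. As in Refs.~\cite{KNV,Zhong}, the mass distribution is known and independent of $z$. The source-frame chirp mass $\Mc$ ranges from $\Mc_{\rm min}$ to $\Mc_{\rm max}$. Angle brackets denote the average over masses and angles at fixed $z$, and $\E$ denotes the expectation over the data. We use the Planck 2018 cosmology \cite{Planck}.

\subsection{Waveform and resolved signals}

We use the leading-order inspiral waveform \cite{CutlerFlanagan} below $80\,$Hz, the lowest frequency of the innermost stable orbit for our populations. In detector $I$,
\begin{align}
\tilde h_I(f)=\A F_I f^{-7/6}e^{-i[2\pi f(t_c+t_I)+a\phi(f)+\phi_c]} ,
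\label{eq:wave}
\end{align}
where $F_I=F_I^+(1+\cos^2\iota)/2+iF_I^\times\cos\iota$ and $t_I$ is the arrival delay. The amplitude is
\begin{align}
\A^2=\frac{\kappa\Mc^{5/3}}{D(z)},\qquad D(z)=(1+z)^{1/3}d_C^2(z),
\label{eq:amp}
\end{align}
with $\kappa=5/(24\pi^{4/3})$ and the comoving distance $d_C$. The phase is fixed by
\begin{align}
a=\frac{5\Mc_z^{-5/3}}{256(\pi f_k)^{8/3}},\quad
\phi(f)=\frac{6\pi f_k}{5}\left(\frac{f}{f_k}\right)^{-5/3},
\end{align}
where $\Mc_z=(1+z)\Mc$ and $a$ is the time to merger from the frequency $f_k$. We choose $f_k=22\,$Hz, so that $a=170\,{\rm s}\,(\Mc_z/M_\odot)^{-5/3}$. The rotation of the Earth during one signal is neglected.

Following Ref.~\cite{KNV}, we assume that signals above a threshold in signal-to-noise ratio (SNR) are recovered and subtracted perfectly, and we take their parameters to be known. We denote the resolved and unresolved parts of the parameter space by $R$ and $U$. The detection probability is $p(z)=\av{1_R}$.

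The residual data contain the unresolved signals and an independent stationary Gaussian component, made of detector noise and the cosmological GWB. We treat the data as periodic in $T$. Their Fourier modes $x_j$ are labeled by a detector and a positive frequency, $j=(I_j,f_j)$, and $\E|x_j|^2=TS_j/2$. Sums over frequency are replaced by integrals, because the signals are far shorter than $T$.

\subsection{Gravitational-wave background spectrum}

An isotropic set of binaries has the mean energy density $\Omega_{\rm GW}(f)=\Omega_{\rm GW}(f_{\rm ref})(f/f_{\rm ref})^{2/3}$, with
\begin{align}
\Omega_{\rm GW}(f_{\rm ref})=\beta_0\int\diff N\,\A^2,\quad
\beta_0=\frac{16\pi^2f_{\rm ref}^{2/3}}{15H_0^2T}.
\end{align}
We quote all amplitudes at $f_{\rm ref}=25\,$Hz.

Let $Y$ be any linear combination of cross-spectra that estimates the cosmological amplitude $\Omega^{(\rm c)}_{\rm GW}$ without bias when there is no foreground. Let $\sigma_Y$ be its error, and $c_Y$ its response to an $f^{2/3}$ background of unit amplitude. If $y$ is the value of $Y$ on the waveform of one source, then
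\begin{align}
\E Y=\Omega^{(\rm c)}_{\rm GW}+\int_U\diff N\,y,\qquad \av{y}=\beta\av{\A^2},
\label{eq:Y}
\end{align}
where $\beta=c_Y\beta_0$.

Sources with $p(z)=0$ leave the catalog unchanged and shift $\E Y$ by $c_Y$ times their energy density. No correction computed from the catalog can remove this shift. One can impose $c_Y=0$, which is separation by spectral shape, but this increases the error and fails for a cosmological index of $2/3$. We therefore go beyond second order.

\subsection{Time-resolved shot noise}

Consider ordered quadruples of modes $q=(1,2,3,4)$ with
\begin{align}
f_1+f_2=f_3+f_4,\qquad f_1\ne f_3,\quad f_1\ne f_4,
\label{eq:quad}
\end{align}
and define $X_q=x_1x_2x_3^*x_4^*$. We expand $\E X_q$ in cumulants. Odd cumulants vanish because $\phi_c$ is uniform. By stationarity, a second cumulant is nonzero only between a mode and a conjugate mode of the same frequency, and Eq.~\eqref{eq:quad} excludes all such pairs. Only the fourth cumulant remains, and the Gaussian component does not contribute to it.

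By Campbell's theorem \cite{Kingman}, a joint cumulant of sums over a Poisson process is the integral of the product of the summands. Inserting Eq.~\eqref{eq:wave}, we obtain
\begin{align}
\E X_q=\int_U\diff N\,\A^4\,G_q\,e^{-ia\nu_q}\prod_{j=1}^4f_j^{-7/6},
\label{eq:mean}
\end{align}
where
\begin{align}
\nu_q&=\phi(f_1)+\phi(f_2)-\phi(f_3)-\phi(f_4),\\
G_q&=\mathcal F_1\mathcal F_2\mathcal F_3^*\mathcal F_4^*,\qquad
\mathcal F_j=F_{I_j}e^{-2\pi if_jt_{I_j}}.
\end{align}
Equation~\eqref{eq:mean} holds for any number of overlapping signals and for any Gaussian spectrum. We write $\Gamma_q=\av{G_q}$ for the isotropic average.

The product $x_1x_3^*$ is the Fourier component of a cross-correlation spectrogram at the modulation frequency $f_1-f_3$. A sky map up to $l_{\rm max}=4$ uses only the nine values $m/{\rm day}$ with $|m|\le4$. Chirps modulate the spectrogram up to $0.1$--$1\,$Hz, which gives $\sim10^7$ values in a year. This is why $C_l$ retains so little of the shot noise.

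\section{Shot-noise estimator and parameter inference}
\label{sec:est}

\subsection{Fourth-order statistic}

Let $Q=\sum_qK_qX_q$, with $K_q$ symmetric under $1\leftrightarrow2$ and $3\leftrightarrow4$. Let $w$ be the value of $Q$ on the waveform of one source. Equation~\eqref{eq:mean} gives
\begin{align}
\E Q=\int_U\diff N\,w,\qquad \av{w}=\av{\A^4r(a)},
\label{eq:Q}
\end{align}
with the response function
\begin{align}
r(a)=\sum_qK_qb_qe^{-ia\nu_q},\qquad b_q=\Gamma_q\prod_jf_j^{-7/6}.
\label{eq:resp}
\end{align}
In the weak-signal limit the modes are independent and Gaussian. Four Wick contractions survive in $\E|Q|^2$, so
\begin{align}
{\rm Var}\,Q=\sum_qn_q|K_q|^2,\qquad n_q=4\prod_j\frac{TS_j}{2}.
\label{eq:wick}
\end{align}

We now prescribe a real $r(a)$ and minimize the variance. By Eq.~\eqref{eq:resp}, the transform $\tilde r(\nu)=\int r(a)e^{ia\nu}\diff a$ fixes the sum of $K_qb_q$ on each surface $\nu_q=\nu$. On each surface, the Cauchy--Schwarz inequality gives the minimum at $K_q\propto b_q^*/n_q$. To normalize it, we define $s_j=f_j^{-7/3}/S_j$ and
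\begin{align}
k(\nu)=\frac14\sum_{I_1\dots I_4}\int\diff f_1\diff f_2\diff f_3\,
|\Gamma_q|^2\delta(\nu-\nu_q)\prod_js_j .
\label{eq:k}
\end{align}
Since $\sum_q|b_q|^2n_q^{-1}\delta(\nu-\nu_q)=16k(\nu)/T$, the optimal filter and its variance are
\begin{align}
K_q&=\frac{b_q^*}{n_q}\,\frac{T\,\tilde r(\nu_q)}{32\pi k(\nu_q)},
\label{eq:K}\\
\sigma_Q^2&\equiv\beta_0^2\,{\rm Var}\,Q
=\frac{\beta_0^2T}{64\pi^2}\int\diff\nu\,\frac{|\tilde r(\nu)|^2}{k(\nu)} .
\label{eq:varQ}
\end{align}
The same formulas hold if only some detector combinations are kept. Keeping fewer lowers $k$ and raises the error.

\subsection{Chirp-mass weight}

We want $Q$ to measure $\A^2$ for sources beyond a chosen redshift $z_h$, which we set to $3$. This requires a single function $\omega(\Mc_z)$ such that
\begin{align}
\av{\A^4\omega(\Mc_z)}=\av{\A^2}\quad\text{for all }z_h\le z\le z_{\rm max}.
\label{eq:cond}
\end{align}
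By Eq.~\eqref{eq:amp}, this is the integral equation
\begin{align}
\kappa\av{\Mc^{10/3}\,\omega\big((1+z)\Mc\big)}=\av{\Mc^{5/3}}D(z).
\label{eq:inteq}
\end{align}
Its left side maps each power of $\Mc_z$ to the same power of $1+z$. We therefore write $d_C=d_\infty-\int_z^\infty\diff z'/H(z')$ and expand $1/H$ in $(\Omega_\Lambda/\Omega_m)(1+z)^{-3}$. This gives a series
\begin{align}
D(z)&=\sum_nc_n(1+z)^{p_n}\nonumber\\
&=(1+z)^{1/3}\left[d_\infty-\frac{d_1}{\sqrt{1+z}}+\cdots\right]^2,
\label{eq:series}
\end{align}
which converges absolutely for $1+z>(\Omega_\Lambda/\Omega_m)^{1/3}\simeq1.3$. Here $d_\infty=14.43\,$Gpc and $d_1=2/(H_0\sqrt{\Omega_m})=15.89\,$Gpc. A solution of Eq.~\eqref{eq:inteq} is then
\begin{align}
\omega(\Mc_z)=\frac{\av{\Mc^{5/3}}}{\kappa}\sum_n\frac{c_n\Mc_z^{p_n}}{\av{\Mc^{10/3+p_n}}}.
\label{eq:omega}
\end{align}

To justify the term-by-term average, take $\Mc_1$ slightly above $\Mc_{\rm min}$. For $p_n<0$, the denominator is at least $\Mc_1^{p_n}\langle\Mc^{10/3}1_{\Mc\le\Mc_1}\rangle$. Each term is thus bounded by a fixed constant times $|c_n|(\Mc_z/\Mc_1)^{p_n}$, and the series converges uniformly on
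\begin{align}
(1+z_h)\Mc_{\rm min}\le\Mc_z\le(1+z_{\rm max})\Mc_{\rm max}.
\end{align}

This range corresponds to an interval $a_-\le a\le a_+$, on which we set $r=\omega$. Outside it, $r$ is free. We multiply $\omega$ by $\sin^2(\pi a/2a_-)$ on $[0,a_-]$ and by $\cos^2[\pi(a-a_+)/2a_-]$ on $[a_+,a_++a_-]$, and set $r=0$ elsewhere.

A finite band provides only a finite range of $\nu$, so we cut $\tilde r$ at $|\nu|=\nu_c$. From now on $r$ is the response after this cut, and
\begin{align}
\epsilon=\max_{a_-\le a\le a_+}\left|r/\omega-1\right|.
\end{align}
The tapered function has a continuous slope and jumps only in its second derivative at $a_\pm$. Hence $\epsilon$ is of order $(\nu_ca_-)^{-2}$.

\subsection{Estimation of $\Omega^{(\rm c)}_{\rm GW}$ with the help of shot noise}

The statistic $Q$ contains only the unresolved sources, whereas Eq.~\eqref{eq:cond} averages over all sources and holds only for $z\ge z_h$. We correct for both facts with the catalog. To each resolved event we assign
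\begin{align}
g=\begin{cases}
\av{(y-\beta w)1_U}/p(z), & z<z_h,\\
\beta w-y, & z\ge z_h.
\end{cases}
\label{eq:g}
\end{align}
The first line is an inverse-probability weight, as used in survey sampling \cite{HT}, and plays the role of the catalog inference in Ref.~\cite{Li}. It requires $p(z)>0$ only for $z<z_h$. Neither line involves the merger rate. Our estimator is
\begin{align}
\hat\Omega^{(\rm c)}_{\rm GW}=Y-\beta Q-\sum_{i\in R}g_i .
\label{eq:estimator}
\end{align}
For the filter matched to an $f^{2/3}$ spectrum, $c_Y=1$ and the subtracted part is the estimator $\hat\Omega^{(\rm a)}_{\rm GW}$ of the unresolved foreground.

From Eqs.~\eqref{eq:Y} and \eqref{eq:Q}, the bias is
\begin{align}
\int\diff z\,\frac{\diff N}{\diff z}\Big[\av{(y-\beta w)1_U}-\av{g1_R}\Big].
\end{align}
For $z<z_h$ the bracket vanishes, because $\av{1_R}=p(z)$. For $z\ge z_h$ its two terms combine into
\begin{align}
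\av{y-\beta w}=\beta\av{\A^2-\A^4r}=\beta\av{\A^4(\omega-r)},
\label{eq:bracket}
\end{align}
where we used Eq.~\eqref{eq:cond}. This vanishes for $r=\omega$. Since $\omega>0$ for the populations below, Eq.~\eqref{eq:cond} also gives
\begin{align}
\left|\E\hat\Omega^{(\rm c)}_{\rm GW}-\Omega^{(\rm c)}_{\rm GW}\right|
\le\epsilon\,|c_Y|\,\Omega_{\rm GW}^{z\ge z_h},
\label{eq:main}
\end{align}
where $\Omega_{\rm GW}^{z\ge z_h}$ is the energy density of the binaries beyond $z_h$. This is our main result. The cancellation takes place at each redshift separately, so Eq.~\eqref{eq:main} holds for every $\diff N/\diff z$. In particular, it covers populations of which no member can be detected.

\subsection{Estimation error}

For Gaussian data, $Y$ and $Q$ are uncorrelated, since every contraction would pair two modes of the same $X_q$. Adding the Poisson variance of the single-source terms, we have
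\begin{align}
{\rm Var}\,\hat\Omega^{(\rm c)}_{\rm GW}&\simeq\sigma_Y^2+c_Y^2\sigma_Q^2+\sigma_P^2,
\label{eq:total}\\
\sigma_P^2&=\int_U\diff N\,(y-\beta w)^2+\int_R\diff N\,g^2 .
\end{align}
The first two terms are the weak-signal variance, which is the approximation used in Ref.~\cite{KNV}.

Let $\sigma_{2/3}$ be the smallest cross-correlation error for an $f^{2/3}$ spectrum. Because $Y/c_Y$ is an unbiased estimator for that spectrum, $|c_Y|\le\sigma_Y/\sigma_{2/3}$. In the weak-signal limit, therefore,
\begin{align}
\frac{\delta\Omega^{(\rm c)}_{\rm GW}}{\sigma_Y}\le\Lambda\equiv\sqrt{1+\sigma_Q^2/\sigma_{2/3}^2}
\label{eq:Lambda}
\end{align}
for every cosmological spectrum.

We next examine the corrections to this limit. Applying the Cauchy--Schwarz inequality to Eq.~\eqref{eq:g} gives
\begin{align}
\sigma_P^2\le\int_{U,\,z<z_h}\!\!\diff N\,\frac{(y-\beta w)^2}{p(z)}
+\int_{z\ge z_h}\!\!\diff N\,(y-\beta w)^2 .
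\label{eq:P}
\end{align}
The cumulant expansion of $\E Q^2$ contains two further kinds of terms.

In the first kind, a source supplies two modes to each factor of $Q$. Normalize the modes to unit variance, so that Eq.~\eqref{eq:wick} reads $4\|K\|^2$. These terms contract $K$ with the covariance operator of $h\otimes h^*$ or $h\otimes h$ under $\diff N$. By stationarity, the operators are block diagonal in the frequency difference and the frequency sum, respectively. Each block is positive, so its norm is at most its trace. By the Cauchy--Schwarz inequality, every trace is at most
\begin{align}
\eta=\frac{1}{4T}\int_U\diff N\int\diff f\left(\frac{\diff\rho^2}{\diff f}\right)^2,
\label{eq:eta}
\end{align}
where $\rho$ is the SNR in the detectors used.

A pair $hh^*$ can enter $X_q$ in four ways, which contributes at most $16\eta\|K\|^2$. The pairs $hh$ and $h^*h^*$ contribute at most $2\eta\|K\|^2$ each. Terms with two such sources contribute at most $\frac12(16+2)\eta^2\|K\|^2$. Altogether, $\sigma_Q^2$ increases by a factor of at most
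\begin{align}
1+5\eta+\tfrac94\eta^2 .
\label{eq:infl}
\end{align}

In the second kind, a source supplies three modes to one factor of $Q$. These terms describe the noise on that source's own $w$, whose fractional size is of order $4/\rho$. We expect them, and the similar covariance with $Y$, to be no larger than $\sigma_P^2$. This is an estimate rather than a bound, and it does not affect Eq.~\eqref{eq:main}.

\section{Results}
\label{sec:results}

We take $T=1\,$yr and two CE detectors at the LIGO sites. ET is not used in $Y$ or $Q$. We approximate the noise of the 40 km detector by
\begin{align}
S(f)=S_0\left[1+(f_k/f)^4\right],\quad S_0=5\times10^{-50}\,{\rm Hz}^{-1},
\label{eq:noise}
\end{align}
and that of the 20 km detector by $4S(f)$. With $\xi=\ln(f/f_k)$, the 40 km detector has $s=s_0e^{-\xi/3}/\cosh2\xi$, where $s_0=f_k^{-7/3}/(2S_0)$.

The cross-correlation error is \cite{AllenRomano}
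\begin{align}
\sigma_{2/3}=\frac{10\pi^2f_{\rm ref}^{2/3}}{3H_0^2}
\left[2T\int\diff f\,\gamma^2s_1s_2\right]^{-1/2}.
\end{align}
In the relevant band, the overlap reduction function is $\gamma\simeq\gamma_0e^{-(f/45\,{\rm Hz})^2}$ with $\gamma_0=-0.89$. This gives $\int\gamma^2s^2\diff f\simeq0.44s_0^2f_k$, and $\sigma_{2/3}=3.2\times10^{-13}$ for two 40 km detectors.

In Eq.~\eqref{eq:k} we keep only the combinations with $\{I_1,I_2\}=\{I_3,I_4\}$. For a single detector, direct integration over the angles gives $\Gamma_0=\av{|F|^4}=(8/35)^2$. For two detectors we need $\av{|F_1F_2|^2}$, which we bound as follows. The average $\av{|F|^4}$ is a rotationally invariant quartic in the traceless detector tensor $\mathsf D$, so it is proportional to $({\rm tr}\,\mathsf D^2)^2$. The tensors $(\mathsf D_1\pm\mathsf D_2)/2$ have responses $F_s$ and $F_d$, with $\av{|F_{s,d}|^4}^{1/2}=\Gamma_0^{1/2}(1\pm\gamma_0)/2$. Since $F_1F_2=F_s^2-F_d^2$, the triangle inequality gives $\av{|F_1F_2|^2}\ge\gamma_0^2\Gamma_0$. If the second detector has noise $S/\lambda$, the detector sum at zero delay is at least
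\begin{align}
\Gamma_{\rm eff}^2=\Gamma_0^2\left[\gamma_0^4\lambda^2+(1+\lambda^4)/4\right].
\end{align}

Only small $\nu$ matters in Eq.~\eqref{eq:varQ}, because $r$ is smooth. With $f_3=f_1+u$ and $f_4=f_1+v$,
\begin{align}
\nu_q=\int_0^u\diff u'\int_0^v\diff v'\,\phi''(f_1+u'+v').
\end{align}
The surface $\nu_q=\nu$ has four arms, on each of which $u$ or $v$ is small. They meet at $|u|=|v|\simeq\sqrt{|\nu|/\phi''}$. Integrating over the small offset, we find to leading order in $\nu$
\begin{align}
k\simeq4\Gamma_{\rm eff}^2\iint_{f'-f>\sqrt{|\nu|/\phi''}}\diff f\diff f'\,
\frac{s(f)^2s(f')^2}{\phi'(f')-\phi'(f)} .
\end{align}
Setting $f,f'=f_ke^{\xi\mp\Delta/2}$, this becomes
\begin{align}
\frac{\Gamma_{\rm eff}^2s_0^4f_k^2}{\pi}\!\int\!\diff\xi\!\int_{\Delta_0}^\infty\!
\frac{e^{10\xi/3}\,\diff\Delta}{\sinh\frac{4\Delta}{3}\,(\cosh^22\xi+\sinh^2\Delta)^2},
\end{align}
with $\Delta_0^2=3|\nu|e^{5\xi/3}/(16\pi f_k)$.

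The denominator is at most $\frac43\Delta\,e^{2.3\Delta^2}\cosh^42\xi$. This follows from $\sinh x\le xe^{x^2/6}$ and $\cosh x\le e^{x^2/2}$. With this replacement, the $\Delta$ integral is $\frac38\ln[e^{-\gamma_E}/(2.3\Delta_0^2)]$, where $\gamma_E$ is Euler's constant. The remaining weight $e^{10\xi/3}/\cosh^42\xi$ has integral $55\pi/162$ and mean $\xi=0.30$, and less than $1\%$ of it lies above $80\,$Hz. We obtain the conservative form
\begin{align}
k(\nu)\simeq k_*\ln\frac{\nu_*}{|\nu|},\qquad
k_*=\frac{55}{432}\Gamma_{\rm eff}^2s_0^4f_k^2,
\end{align}
with $\nu_*=55\,{\rm s}^{-1}$.

The delay between the sites multiplies $\Gamma_q$ by at worst $\cos[2\pi(f'-f)\times10\,{\rm ms}]$, on two arms of the two-detector terms. It leaves $k_*$ unchanged. Treated as a further cutoff in $\Delta$ at $f\simeq30\,$Hz, it lowers $\nu_*$ to about $40\,{\rm s}^{-1}$. We adopt $\nu_*=35\,{\rm s}^{-1}$, noting that a factor of two in $\nu_*$ changes $\sigma_Q$ by about $10\%$. We take $\nu_c=\nu_*/e$, for which $(\nu_ca_-)^{-2}<0.01$ in all our cases.

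For $|\nu|\le\nu_c$, the function $1/\ln(\nu_*/|\nu|)$ is increasing and concave in $\nu^2$. Jensen's inequality and Parseval's theorem then turn Eq.~\eqref{eq:varQ} into
\begin{align}
\sigma_Q^2\lesssim\frac{\beta_0^2T\int r^2\diff a}{32\pi k_*\ln(\nu_*/\bar\nu)},\qquad
\bar\nu^2=\frac{\int r'^2\diff a}{\int r^2\diff a}.
\label{eq:final}
\end{align}
We find $\bar\nu/\nu_*<0.03$ below, which justifies the expansion in $\nu$.

To evaluate $\omega$, we keep the terms shown in Eq.~\eqref{eq:series}, which give $d_C$ to $0.3\%$ for $z\ge3$. We compute the mass moments with $\Mc\simeq2^{-1/5}\sqrt{m_1m_2}$. For component masses uniform in $1$--$2\,M_\odot$, as in Ref.~\cite{Zhong},
\begin{align}
\omega=\omega_0\left(114.9\,\mu^{1/3}-295.5\,\mu^{-1/6}+189.2\,\mu^{-2/3}\right),
\end{align}
where $\mu=\Mc_z/M_\odot$ and $\omega_0={\rm Gpc}^2/(\kappa M_\odot^{5/3})=1.64\times10^{44}\,{\rm s}^{1/3}$. The interval is $1.24\,{\rm s}\le a\le21.3\,$s. It contributes $6.3\times10^4\,\omega_0^2\,$s to $\int r^2\diff a$, and the tapers add about $a_-\omega(a_-)^2/2=1.5\times10^4\,\omega_0^2\,$s. For masses uniform in $1$--$2.5\,M_\odot$, the fiducial model of Ref.~\cite{KNV}, the three coefficients are $81.2$, $-228.6$, and $159.9$, and $a_-=0.86\,$s. Table~\ref{tab} lists the errors for these two cases and for a narrow mass distribution.

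\begin{table}[t]
\begin{tabular}{c|c|cc|cc|c}
masses & arms & $\int r^2\diff a$ & $\bar\nu$ & $\sigma_Q$ & $\sigma_{2/3}$ & $\Lambda$\\
$[M_\odot]$ & [km] & $[10^4\omega_0^2\,{\rm s}]$ & $[{\rm s}^{-1}]$ & \multicolumn{2}{c|}{$[10^{-13}]$} & \\ \hline
$1$--$2.5$ & 40, 20 & 3.3 & 0.86 & 4.3 (12) & 6.4 & 1.2\\
$1$--$2$ & 40, 40 & 7.8 & 0.60 & 3.2 (4.3) & 3.2 & 1.4\\
$1.33$ & 40, 40 & 13 & 0.37 & 3.9 (5.2) & 3.2 & 1.6
\end{tabular}
\caption{Weak-signal errors for one year, from Eq.~\eqref{eq:final}. They do not depend on the merger-rate history. The values in parentheses omit the single-detector quadruples. $\Lambda$ bounds the ratio of the error on a cosmological GWB to the foreground-free error.}
\label{tab}
\end{table}

The first row has the masses and CE detectors of Ref.~\cite{KNV}. The improvement fraction defined there is the fractional decrease of $\delta\Omega^{(\rm a)}_{\rm GW}$. We obtain
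\begin{align}
1-\frac{4.3\times10^{-13}}{1.326\times10^{-11}}\simeq0.97,
\end{align}
compared with at most $\sim10^{-5}$ from $C_l$.

The corrections to the weak-signal limit depend on the actual population, so we only estimate them. At an SNR threshold of 12, the population of Ref.~\cite{Zhong} has $N_U\simeq2.5\times10^5$ unresolved BNS per year. For Eq.~\eqref{eq:noise}, $\int(\diff\rho^2/\diff f)^2\diff f\simeq\rho^4/(72\,{\rm Hz})$. A mean $\rho^4$ of $6\times10^3$ then gives $\eta\simeq0.17$, and the factor \eqref{eq:infl} is $1.9$. In Eq.~\eqref{eq:P} we take $p\sim1/4$ and $|y-\beta w|\sim\Omega_U/N_U$, with an unresolved foreground $\Omega_U\sim3\times10^{-11}$. This gives $\sigma_P\sim1.2\times10^{-13}$. With both allowances, the improvement fraction is about $0.95$, and $\Lambda$ in the second row becomes about $1.7$.

\section{Discussions}
\label{sec:disc}

The main gain over catalog-based subtraction is Eq.~\eqref{eq:main}. In our noise model, even an optimally oriented $1.33+1.33\,M_\odot$ binary falls below SNR 12 in two 40 km detectors beyond $z\simeq5.6$. An unmodeled population beyond the horizon passes through a catalog-based subtraction in full. It passes through Eq.~\eqref{eq:estimator} with a fraction of at most $\epsilon$, which is about $1\%$ or less. Spectral separation is also immune to such a population. In our noise model, however, it multiplies the error by about 4 even for a spectrum known to be flat, and it cannot treat an index of $2/3$.

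This protection is obtained at a moderate statistical cost. For the same masses and CE detectors, Ref.~\cite{Zhong} found a ratio of $1.9$ to the foreground-free error, for a flat spectrum and a four-parameter merger rate. Our ratio is $1.4$--$1.7$ for any spectrum and with no rate model. This numerical comparison is only indicative, since that work included measurement errors of resolved events and did not subtract the resolved BNS. Reference~\cite{Li} reached a smaller error than ours, about $10^{-13}$ in one year, for a population that is strongly suppressed beyond $z\simeq4$. If distant sources are known to be absent, we can likewise set $r=0$ and remove $\sigma_Q$.

Our weight depends on the mass distribution. If the masses beyond $z_h$ are larger than assumed by a fraction $\delta$, Eq.~\eqref{eq:inteq} shows that their energy density is overestimated by the fraction $[5/3+\diff\ln D/\diff\ln(1+z)]\,\delta\simeq3\delta$. Raising $z_h$ exposes less of the foreground to this error.

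A one-sided result needs no mass distribution at all. We classify sources by $(\Mc,z)$ and average only over angles in Eq.~\eqref{eq:g}, using the first line where the detection probability is appreciable and the second line elsewhere. At given $\Mc_z$, the amplitude has its minimum $\A_{\rm min}$ at $z=\min(z_{\rm max},\Mc_z/\Mc_{\rm min}-1)$. If we choose $r\ge\A_{\rm min}^{-2}$ for the sources of the second class, each contributes $\beta\A^2(1-\A^2r)\le0$ to the bias when $c_Y>0$. Then $\E\hat\Omega^{(\rm c)}_{\rm GW}\le\Omega^{(\rm c)}_{\rm GW}$ for every joint distribution of mass and redshift within the stated limits, so none of them can imitate a cosmological GWB on average. The price is a larger variance and a downward bias.

Several idealizations remain. We have assumed perfect recovery of loud signals, including their redshifts, and have omitted binaries containing black holes. Post-Newtonian terms change the chirp time at the level of several percent and must be included in $\nu_q$ for real data. Glitches would contaminate the single-detector quadruples, which can be dropped at the cost shown in Table~\ref{tab}. Finally, our numbers are analytic evaluations for Eq.~\eqref{eq:noise} and have not been tested on simulated data. They scale as $\sigma_Q\propto S_0^2T^{-1/2}$ and $\sigma_{2/3}\propto S_0T^{-1/2}$.

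\section{Conclusions}

We have constructed an estimator of the unresolved BNS foreground from its time-resolved shot noise. The filter \eqref{eq:K} has the smallest weak-signal variance for a given chirp-mass response, and the weight \eqref{eq:omega} converts its output into energy density. Combined with the catalog, it removes the foreground for any merger-rate history, including binaries beyond the detection horizon, up to the bound \eqref{eq:main}.

For the CE detectors and masses of Ref.~\cite{KNV}, the improvement fraction rises from at most $\sim10^{-5}$ to $0.95$--$0.97$. Shot noise is therefore usable for foreground subtraction on the ground without better sensitivity or angular resolution. The next step is a mock-data study with post-Newtonian waveforms and imperfect subtraction.

\end{document}
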